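\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\calW}{\mathcal W}
\newcommand{\calX}{\mathcal X}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[The fourth dynatomic polynomial]{Galois groups of the fourth dynatomic polynomial: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

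\begin{document}
\begin{abstract}
Krumm classified the Galois groups and factorization types of the fourth dynatomic polynomials of quadratic maps over $\Q$. His argument depends on machine computations with subgroup lattices, fixed fields, and curves of genus up to eight. We give a proof of the classification that can be checked by hand.
\end{abstract}
\maketitle

\section{Introduction}

Every quadratic polynomial over $\Q$ is linearly conjugate to a map $\phi_c(x)=x^2+c$ with $c\in\Q$. The points of period four under $\phi_c$ are roots of the \textit{fourth dynatomic polynomial}
\[\Phi_{4,c}(x)=\frac{\phi_c^4(x)-x}{\phi_c^2(x)-x},\]
which has degree $12$. We write $G_c$ for its Galois group over $\Q$, and $\calF_c$ for the multiset of degrees of its irreducible factors.

Morton described the corresponding Galois groups for period three \cite{morton3}, and later proved that no point of period four is rational \cite{morton4}. Quadratic factors of $\Phi_{4,c}$ were studied by Panraksa \cite{panraksa}. The complete description of $G_c$ and $\calF_c$ is due to Krumm \cite{krumm}, and our aim is to give a simpler proof of it.

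The statement involves four groups. Let $\calW=(\Z/4\Z)\wr S_3$, with elements written as $\sigma=(n_1,n_2,n_3;\bar\sigma)$. Define homomorphisms on $\calW$ by $\chi(\sigma)=n_1+n_2+n_3\in\Z/4\Z$ and $\sgn(\sigma)=\sgn(\bar\sigma)$, and put
\[\calG=\{\sigma:\chi(\sigma)\text{ even}\},\quad
\calH=\{\sigma:\bar\sigma(1)=1\},\quad
\calI=\{\sigma\in\calH:n_1\text{ even}\}.\]
These are the groups with the same names in \cite{krumm}; see Appendix \ref{appendix}. We also need the rational functions
\[\lambda(z)=\frac{z^2+2z-4}{8z},\quad
\eta(z)=\frac{4-3z-z^3}{4z},\quad
\rho(z)=\frac{1+4z^3-z^6}{4z^2(z^2-1)}.\]
Their sets of finite values on $\Q$ are denoted by $\Im\lambda$, $\Im\eta$, and $\Im\rho$.

\begin{thm}[Krumm]\label{main}
Let $c\in\Q\setminus\{-5,-\frac52,-\frac{155}{72},-2,-\frac54,0,\frac{19}{16}\}$.
\begin{enumerate}
\item If $c\notin\Im\lambda\cup\Im\eta$, then $G_c\cong\calW$ and $\calF_c=\{12\}$.
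\item If $c\in\Im\lambda$, then $G_c\cong\calG$ and $\calF_c=\{12\}$.
\item If $c\in\Im\eta\setminus\Im\rho$, then $G_c\cong\calH$ and $\calF_c=\{8,4\}$.
\item If $c\in\Im\rho$, then $G_c\cong\calI$ and $\calF_c=\{8,2,2\}$.
\end{enumerate}
These are isomorphisms of permutation groups of degree $12$.
\end{thm}

The proof in \cite{krumm} uses an explicit form of Hilbert irreducibility, a method pursued further in \cite{krumm-sutherland,krumm-lacy}. It lists $28$ subgroups of $\calW$, computes fixed fields by machine, and arrives at ten curves of genus between $2$ and $8$. These are treated with software for rank bounds, two-cover descent, Mordell--Weil sieving, and Coleman integration.

We work directly with the roots of $\Phi_{4,c}$, which show that $G_c$ is governed by a few explicit square classes. The resulting Diophantine equations are essentially Krumm's, as they must be, since an extra solution would contradict the theorem. However, they can be solved by much lighter means. The curves of genus $6$ and $8$ are disposed of by a congruence modulo $24$. Two other curves reduce to Fermat's quartic equations, and three yield to quadratic reciprocity. For the last three we use Chabauty's method at the \textit{bad} prime $3$, where the annihilating differentials can be controlled without any numerical integration. The ranks are bounded by two short descents. The only numerical facts we quote are the classical ones in \S\ref{prelim}.

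Several ingredients come from earlier work. Formulas for a $4$-cycle in terms of its sum go back to Netto; see \cite{morton4,erkama,panraksa}. The argument in \S\ref{jacobi} adapts Cohn's treatment of square Fibonacci numbers \cite{cohn} to an elliptic curve, and is a form of the Mordell--Weil sieve \cite{bruin-stoll}. The descents use Schaefer's framework \cite{schaefer1,schaefer2}, and one of them relies on an automorphism of order four that Krumm used for counting points. Chabauty's method at bad primes is developed in \cite{lorenzini-tucker}, and choosing a differential for each disk is an idea of Stoll \cite{stoll-twists}. Sums of local integrals over conjugate points also appear in Panraksa's recent work on period five \cite{panraksa5}.

In \S\ref{cycles} we write down the roots of $\Phi_{4,c}$. In \S\ref{criteria} we express $G_c$ in terms of square classes, and in \S\ref{classification} we deduce Theorem \ref{main}. The Diophantine results used there are proved in \S\ref{points}.

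\section{Cycles of length four}\label{cycles}

We write $a\sim a'$ when $a/a'$ is a nonzero square. For $c\in\Q$ let
\[b=4c-1,\qquad \Psi(z)=z^3+(b+4)z+4,\qquad \Delta=-4\bigl((b+4)^3+108\bigr).\]
The discriminant of $\Psi$ is $\Delta\ne0$, so its roots $z_1,z_2,z_3$ are distinct. In \S\S\ref{cycles}--\ref{classification} we assume that $c\ne-5/4$. Then the following values are nonzero:
\begin{equation}\label{values}
\Psi(0)=4,\qquad\Psi(-2)=-2(b+6),\qquad\Psi(2i)=4+2bi.
\end{equation}

\begin{lem}\label{roots}
The roots of $\Phi_{4,c}$ form three cycles of length four, one for each root $z$ of $\Psi$. The cycle attached to $z$ consists of the numbers $x=(p+w)/2$ with
\begin{equation}\label{pw}
p-\frac1p=z,\qquad w^2=\Bigl(1+\frac1{p^2}\Bigr)\frac{z+2}{z},
\end{equation}
and $\phi_c$ acts on it by $(p,w)\mapsto(-1/p,pw)$.
\end{lem}
\begin{proof}
From $4c=-z^2-3-4/z$ and \eqref{pw} we get $p^2+w^2+4c=-2/p$. Hence $\phi_c(x)=(-1/p+pw)/2$. The substitution $(p,w)\mapsto(-1/p,pw)$ preserves \eqref{pw}, and its square is $(p,w)\mapsto(p,-w)$. Since $w\ne0$, the point $x$ has period four, and its cycle has sum $z$. The three roots of $\Psi$ therefore give twelve distinct roots of $\Phi_{4,c}$.
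\end{proof}

Choose a point $x_j=(p_j+w_j)/2$ in the cycle attached to $z_j$. The numbers $p_j$ and $w_j$ equal $x_j\pm\phi_c^2(x_j)$, so they lie in the splitting field $L$ of $\Phi_{4,c}$. As $G_c$ commutes with $\phi_c$, the rule $\sigma(x_j)=\phi_c^{n_j}(x_{\bar\sigma(j)})$ identifies it with a subgroup of $\calW$. Put $r_j=p_j+1/p_j$ and $r=r_1r_2r_3$. By Lemma \ref{roots} and \eqref{values},
\begin{equation}\label{r}
\sigma(r_j)=(-1)^{n_j}r_{\bar\sigma(j)},\qquad r_j^2=z_j^2+4,\qquad r^2=4(b^2+4).
\end{equation}

We say that a character $G_c\to\{\pm1\}$ \textit{belongs to} $d\in\Q^*$ if it gives the Galois action on $\sqrt d$. Thus $\sgn$ belongs to $\Delta$, and $(-1)^\chi$ belongs to $b^2+4$.

\begin{lem}\label{quartic}
If $b^2+4$ is a square, then $G_c\subseteq\calG$. Moreover, there is $t\in\Q^*$ such that $b=t-1/t$ and the character $(-1)^{\chi/2}$ belongs to
\[e'=-(b+6)(t^2+1).\]
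\end{lem}
\begin{proof}
Here $r\in\Q$, so $G_c\subseteq\calG$. The number $t=(r+2b)/4$ satisfies $b=t-1/t$ and $r=2(t+1/t)$. We work in the algebra $L\otimes_\Q\Q(i)$, with $G_c$ acting on the first factor. The substitution of Lemma \ref{roots} multiplies $w(1+ip)$ by $-i$. Hence $\sigma$ multiplies
\[U+iV=\prod_{j=1}^3w_j(1+ip_j)\qquad(U,V\in L)\]
by $(-i)^{\chi(\sigma)}=(-1)^{\chi(\sigma)/2}$. The $j$th factor has square $r_j(2i-z_j)(z_j+2)/z_j$ and norm $r_j^2(z_j+2)/z_j$. By \eqref{values},
\[(U+iV)^2=-r(b+6)(2+bi),\qquad U^2+V^2=-r^2(b+6)/2.\]
Therefore $(U+V)^2=-r(b+6)(r/2+b)=4e'$.
\end{proof}

\section{Square classes and Galois groups}\label{criteria}

Call nonzero rational numbers \textit{independent} if they are linearly independent in $\Q^*/\Q^{*2}$. This holds exactly when the characters belonging to them are independent.

\begin{prop}\label{irreducible}
Suppose that $\Psi$ is irreducible, $\Delta$ is not a square, and $c\ne0,-5/2$.
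\begin{enumerate}
\item If $\Delta$ and $b^2+4$ are independent, then $G_c=\calW$.
\item If $b^2+4$ is a square and $\Delta,e'$ are independent, then $G_c=\calG$.
\end{enumerate}
\end{prop}
\begin{proof}
In each case the hypothesis implies that $G_c$ and the asserted group have the same image under $(\chi,\sgn):\calW\to\Z/4\Z\times\{\pm1\}$. So it suffices to prove that $G_c$ contains the kernel of this map. Note that $G_c$ maps onto $S_3$. Let $B=(\Z/4\Z)^3\subset\calW$ and $B_0=B\cap\ker\chi$.

Suppose first that some element of $G_c\cap B$ has coordinates of different parities. Subtracting a cyclic shift of it gives an element of $G_c\cap B_0$ that is nonzero modulo $2$. The cyclic shifts of this element generate $B_0/2B_0$, hence $B_0$. Thus $B_0\subseteq G_c$. The group $G_c/B_0$ contains the unique subgroup of order $3$ in $\calW/B_0\cong\Z/4\Z\times S_3$, as required.

Otherwise $G_c\cap B$ fixes $r_2r_3$, so $r_2r_3\in\Q(z_1,\sqrt\Delta)$. Then $(r_2r_3)^2=r^2/r_1^2$ is a square or $\Delta$ times a square in the cubic field $\Q(z_1)$. Its norm is the rational square $(r^2)^2$, so the first alternative holds. Choose a square root in $\Q(z_1)$ with norm $r^2$, and let $x^3-mx^2+m'x-r^2$ be its characteristic polynomial. Then
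\begin{align*}
m^2-2m'&=r_1^2r_2^2+r_1^2r_3^2+r_2^2r_3^2=b(b-8),\\
m'^2-2mr^2&=r^2(r_1^2+r_2^2+r_3^2)=r^2(4-2b).
\end{align*}
Writing $m=b+2X$ and eliminating $m'$ gives $(X^2+bX+2b)^2=4(b^2+4)(X+1)$, that is,
\[\bigl(X(b+X+2)/2\bigr)^2=(X+1)(X^2+4).\]
By (C1) in \S\ref{prelim}, either $X=-1$ and $b=-1$, or $X=4$ and $b=-6\pm5$. Thus $c=0$ or $c=-5/2$, contrary to hypothesis.
\end{proof}

For the reducible case we use the polynomials
\begin{equation}\label{di}
d_0=z^2+4,\qquad d_1=z(z^3+16),\qquad d_2=z^4+4(z+1)^2.
\end{equation}
If $z=z_1$ is rational, then $z_2+z_3=-z$ and $z_2z_3=-4/z$. Consequently
\begin{equation}\label{classes}
r_1^2=d_0,\qquad\Delta\sim(z_2-z_3)^2\sim d_1,\qquad(r_2r_3)^2\sim d_2,\qquad b^2+4\sim d_0d_2.
\end{equation}

\begin{prop}\label{reducible}
Suppose that $z=z_1$ is rational.
\begin{enumerate}
\item If $d_0,d_1,d_2$ are independent, then $G_c=\calH$.
\item If $d_0$ is a square, then $p=p_1$ is rational. If in addition $d_1$, $d_2$, and $e=(p^2+1)z(z+2)$ are independent, then $G_c=\calI$.
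\end{enumerate}
\end{prop}
\begin{proof}
We have $G_c\subseteq\calH$. The $2$-group $\calH$ has three generators: a rotation of the first cycle, a rotation of the second, and an exchange of the last two. By \eqref{r} and \eqref{classes}, its characters $(-1)^{n_1}$, $\sgn$, $(-1)^{n_2+n_3}$ restrict to the characters belonging to $d_0,d_1,d_2$. If these are independent, then $G_c$ lies in no maximal subgroup of $\calH$, which proves (1). In (2) we have $G_c\subseteq\calI$, and $(-1)^{n_1/2}$ belongs to $w_1^2\sim e$. Since $\calI$ also has three generators, the same argument applies.
\end{proof}

\section{Classification of the Galois groups}\label{classification}

\begin{proof}[Proof of Theorem \ref{main}]
By (C2) in \S\ref{prelim}, $\Delta$ is never a square. In particular $\Psi$ has at most one rational root. We have
\[4\lambda(2t)-1=t-1/t,\qquad \Psi(z)=4z\bigl(c-\eta(-z)\bigr),\qquad\rho(t)=\eta(t-1/t).\]
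Thus $c\in\Im\lambda$ means that $b^2+4$ is a square, $c\in\Im\eta$ means that $\Psi$ has a rational root $z$, and $c\in\Im\rho$ means that moreover $d_0=z^2+4$ is a square.

Suppose that $\Psi$ is irreducible. By Proposition \ref{nopoints}, $(b^2+4)\Delta$ is not a square. So if $c\notin\Im\lambda$, then $G_c=\calW$ by Proposition \ref{irreducible}. If $c\in\Im\lambda$, then with $t\ne0$ as in Lemma \ref{quartic},
\begin{align*}
e'&\sim-t(t^2+1)(t^2+6t-1),\\
e'\Delta&\sim(t^2+1)(t^2+6t-1)\bigl((t^2+4t-1)^3+108t^3\bigr).
\end{align*}
The first is not a square, by Lemma \ref{fermat} and the fact that $e'=-12$ when $t=\pm1$. The second is not a square by Proposition \ref{genus4}(2). Hence $G_c=\calG$.

Now suppose that $\Psi$ has a rational root $z$. We have just seen that $d_1\sim\Delta$ and $d_0d_1d_2\sim(b^2+4)\Delta$ are not squares. The following four products can be squares only at excluded values of $c$.
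\[
\begin{array}{|c|c|c|l|}
\hline
\text{Product}&z&c&\text{Reference}\\
\hline
d_2&-1&0&\text{Lemma \ref{d2}}\\
d_0d_2&-1/2&19/16&\text{Proposition \ref{seventeen}}\\
d_1d_2&1&-2&\text{Proposition \ref{seventeen}}\\
d_0d_1&4&-5&\text{Proposition \ref{genus2}}\\
\hline
\end{array}
\]
The second row shows that $c\notin\Im\lambda$. If $c\notin\Im\rho$, then $d_0,d_1,d_2$ are independent, and $G_c=\calH$ by Proposition \ref{reducible}.

If $c\in\Im\rho$, then $z=p-1/p$ with $p\in\Q\setminus\{0,\pm1\}$. Putting $t=(p+1)/(p-1)\notin\{0,\pm1\}$, we find
\begin{align*}
e&\sim t(t^2+1)(t^2+2t-1),\\
ed_1&\sim(p^2+1)(p^2+2p-1)\bigl((p^2-1)^3+16p^3\bigr).
\end{align*}
The first is not a square by Lemma \ref{fermat}. By Proposition \ref{genus4}(1), the second is a square only if $p\in\{-3,1/3\}$, which gives $c=-155/72$. By Lemma \ref{mod24}, $ed_2$ and $ed_1d_2$ are not squares. Hence $G_c=\calI$.

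In each case $\calF_c$ is the list of orbit lengths of $G_c$.
\end{proof}

\section{Rational points on the associated curves}\label{points}

\subsection{Preliminaries}\label{prelim}
We use the following classical facts.
\begin{enumerate}
\item[(C1)] The affine rational points of $Y^2=(X+1)(X^2+4)$ are $(-1,0)$, $(0,\pm2)$, and $(4,\pm10)$ \cite[curve 20A1]{cremona}.
\item[(C2)] The curve $Y^2=X^3-108$ has no affine rational point \cite[curve 108A2]{cremona}.
\item[(C3)] If $M,N$ are positive integers and $M^4+N^4$ is a square or twice a square, then $M=N$ (Fermat and Euler; see \cite[Chap.~4]{mordell}).
\item[(C4)] Let $\theta=\sqrt[3]2$ and $k=\Q(\theta)$. The ring of integers $\Z[\theta]$ is a principal ideal domain with fundamental unit $\varepsilon=\theta-1$, and $2$ and $3$ are totally ramified in $k$.
\end{enumerate}
We put $\pi=1+\theta^2$. This is a prime of norm $5$, modulo which $\theta\equiv3$ and $\varepsilon\equiv2$. Throughout this section $z$ is a nonzero rational number, and $d_0,d_1,d_2$ are given by \eqref{di}. Up to squares, $d_1$ is the discriminant $\Delta$ for $c=\eta(-z)$. So by (C2), $d_1$ is never a square.

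\subsection{Elementary cases}

\begin{lem}\label{fermat}
Let $\alpha\in\{2,6\}$ and $t\in\Q^*$. If $\pm t(t^2+1)(t^2+\alpha t-1)$ is a square, then $t=\pm1$.
\end{lem}
\begin{proof}
With $t=m/n$ in lowest terms, $\pm mn(m^2+n^2)(m^2+\alpha mn-n^2)$ is a square. Each of $m,n$ is prime to the other factors, so $|m|=M^2$ and $|n|=N^2$. A prime dividing both quadratic factors divides $\alpha^2+4$, hence is $2$ or $5$. As $5\nmid M^4+N^4$, we conclude by (C3).
\end{proof}

\begin{lem}\label{d2}
If $d_2$ is a square, then $z=-1$. If a prime $\ell$ divides the squarefree part of $d_2$, then $\ell$ is odd, $z\in\Z_\ell$, and the following hold modulo $\ell$:
\begin{enumerate}
\item if $d_0\equiv0$, then $z\equiv-1/2$ and $\ell=17$;
\item if $d_1\equiv0$, then $z\equiv1$ and $\ell=17$.
\end{enumerate}
\end{lem}
\begin{proof}
In the coordinate $u=1+2/z\ne1$ we have
\begin{equation}\label{u}
d_0\sim1+(u-1)^2,\qquad d_1\sim1+2(u-1)^3,\qquad d_2\sim u^4-2u^2+5.
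\end{equation}
If $u^4-2u^2+5=y^2$, then $u\ne0$ and $(u^2-1,uy)$ lies on the curve in (C1). So $u=-1$ and $z=-1$.

The summands $z^4$ and $4(z+1)^2$ of $d_2$ are squares with different $2$-adic valuations, so $\ell\ne2$. Since $d_2$ is monic of even degree, $z\in\Z_\ell$. The rest follows from the identities $d_2=z^2d_0+4(2z+1)=d_1+4(z-1)^2$.
\end{proof}

\begin{lem}\label{mod24}
Let $z=p-1/p$ with $p\in\Q$, and let $e=(p^2+1)z(z+2)$. Then neither $ed_2$ nor $ed_1d_2$ is a square.
\end{lem}
\begin{proof}
Suppose otherwise, and let $d$ be the squarefree part of $d_2$. Modulo a prime dividing $d$, one of $z$, $z+2$, $d_1$, and $d_0=(p^2+1)^2/p^2$ must vanish. Since $d_2(0)=4$ and $d_2(-2)=20$, Lemma \ref{d2} gives $d\mid85$. On the other hand, $z=p-1/p$ forces $v_3(z)\ne0$, and also $v_2(z)<0$ or $v_2(z)\ge3$. Hence $d_2$ is a square in $\Q_3$ and in $\Q_2$, so $d\equiv1\pmod{24}$. Thus $d=1$ and $z=-1$, contradicting $v_3(z)\ne0$.
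\end{proof}

\begin{prop}\label{nopoints}
For $b\in\Q$, the number $(b^2+4)\Delta$ is not a square.
\end{prop}
\begin{proof}
Put $x=-b-4$, and suppose that $(x+4)^2+4$ and $x^3-108$ have the same squarefree part $d$. By (C2), $d>1$. No prime in the denominator of $x$ divides $d$, so $x=X/Z^2$ in lowest terms. The remainder of the cubic modulo the quadratic is $44x+52$. It follows that an odd prime dividing $d$ is either $5$, with $x\equiv2\pmod5$, or $17$, with $x\equiv5\pmod{17}$. Comparing the two $2$-adic square classes leaves three possibilities:
\begin{enumerate}
\item[(i)] $Z$ is even, and $X\equiv d\equiv1\pmod8$;
\item[(ii)] $Z$ is odd, $X\equiv1\pmod8$, and $d\equiv5\pmod8$;
\item[(iii)] $Z$ is odd, $X\equiv0\pmod8$, and $d\equiv5\pmod8$.
\end{enumerate}

The Gaussian integer $\xi=X+(4+2i)Z^2$ has norm $d$ times a square, and no odd rational prime divides it. So up to units and squares it equals $1+2i$, $1+4i$, or their product, according as $d=5$, $17$, or $85$. If $d=85$, reduce modulo $17$ with $i\mapsto-4$. Then $\xi$ and $i$ become nonzero squares, whereas $(1+2i)(1+4i)$ becomes the nonresidue $3$. Hence $d=17$ in case (i), and $d=5$ in cases (ii) and (iii).

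Up to units, an odd square in $\Z[i]$ is congruent to $1$ or $5+4i$ modulo $8$. But $\xi/(1+4i)\equiv1+4i$ in case (i), and $\xi/(1+2i)\equiv5$ in case (ii). This excludes both cases.

In case (iii), the positive integer $n=(X^2+2XZ^2+4Z^4)/4$ is prime to $Z$ and satisfies $n\equiv1\pmod4$ and $n\equiv3\pmod5$. Thus $\leg{-5}{n}=-1$. However, $X^3-108Z^6$ is five times a square and is congruent to $-100Z^6$ modulo $n$, which gives $\leg{-5}{n}=1$.
\end{proof}

\subsection{Jacobi symbols on an elliptic curve}\label{jacobi}

Consider the following curve of genus one and its Jacobian:
\[\calX:\ 17y^2=u^4-2u^2+5,\qquad E:\ 17y^2=x(x^2+x-1).\]
Both have good reduction outside $\{2,5,17\}$. The involution $(u,y)\mapsto(-u,-y)$ of $\calX$ has no fixed point, so it is translation by $T=(0,0)$, the only rational point of order two on $E$. Doubling on $E$ is given by
\begin{equation}\label{double}
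x\mapsto\frac{(x^2+1)^2}{4x(x^2+x-1)}.
\end{equation}
Let $\Gamma=(17/9,19/27)\in E(\Q)$.

\begin{lem}\label{generator}
If $Q\in\calX(\Q)$, then $Q=P+2n\Gamma$ for some $n\in\Z$, where $P=(\pm3,\pm2)$ satisfies $u(P)\equiv u(Q)\pmod{17}$ and $y(P)y(Q)>0$.
\end{lem}
\begin{proof}
Since $x^2+x-1$ has no root modulo $17$, the valuation $v_{17}(x)$ is odd on $E(\Q)\setminus\{O,T\}$. By \eqref{double} it is negative on $2E(\Q)$.

We apply descent by $2$-isogeny \cite[Chap.~III]{silverman-tate} to the model $Y^2=X(X^2+17X-17^2)$, where $X=17x$. By the preceding remark, $X\sim\pm1$. On the isogenous curve $Y^2=X(X^2-34X+5\cdot17^2)$, the class of $X$ is a positive divisor of $85$. Hence $2^{2+\rank E(\Q)}\le2\cdot4$. The torsion subgroup is $\{O,T\}$ because $\#E(\F_3)=2$. So the rank is one.

Consider $\Gamma+T$, which has $X=-9$. It is not in $2E(\Q)$ because $X<0$, and $\Gamma$ is not in $2E(\Q)$ because $v_{17}(17/9)>0$. Therefore $\Gamma+T$ is an odd multiple of a point $S$ that generates $E(\Q)$ modulo torsion. As $\Gamma+T$ is integral, so is $S$, and $X(S)=-j^2$ for some positive integer $j$. Then $289+17j^2-j^4$ is a square. Testing $j\le5$ gives $j=3$. Thus $E(\Q)=\Z\Gamma\oplus\langle T\rangle$.

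Translation by $2E(\Q)$ preserves the sign of $y$ on $\calX$, since $2E(\R)$ is connected. It also preserves $u$ modulo $17$. Indeed, over $\Q_{17}(\sqrt{17})$ the coordinate $\sqrt{17}\,y$ gives smooth models of both curves, and $2E(\Q)$ reduces to $O$. So the points $(\pm3,\pm2)$ represent all four orbits of $2E(\Q)$ on $\calX(\Q)$.
\end{proof}

\begin{prop}\label{seventeen}
If $d_1d_2$ is a square, then $z=1$. If $d_0d_2$ is a square, then $z=-1/2$.
\end{prop}
\begin{proof}
Neither product is a square at $z=-1$. So by Lemma \ref{d2} and \eqref{u} we obtain a point $Q=(u,y)\in\calX(\Q)$ such that, in the two respective cases,
\begin{enumerate}
\item[(a)] $u\equiv3\pmod{17}$ and $17\bigl(1+2(u-1)^3\bigr)$ is a square;
\item[(b)] $u\equiv-3\pmod{17}$ and $17\bigl(1+(u-1)^2\bigr)$ is a square.
\end{enumerate}
Write $Q=P+2n\Gamma$ as in Lemma \ref{generator}. We must show that $n=0$. Suppose instead that $n$ is $2^j$ times an odd integer.

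By \eqref{double} we have $x(2^j\Gamma)=X_j/Z_j$, where $(X_0,Z_0)=(17,9)$ and
\[D_j=\frac{X_j^2+Z_j^2}2,\qquad X_{j+1}=D_j^2,\qquad Z_{j+1}=X_jZ_j(X_j^2+X_jZ_j-Z_j^2).\]
Thus $(X_1,Z_1)=(185^2,55233)$. By induction, $X_j$ and $Z_j$ are odd and coprime, $17\mid X_jZ_j$, and $5\mid X_jZ_j$ for $j\ge1$. (For coprimality, note that only the prime $5$ could divide both $D_j$ and $Z_{j+1}$.) Modulo $127$ we have $17/9\equiv16$, the value $16$ is fixed by \eqref{double}, and $16^2+1\equiv3$. Consequently
\begin{equation}\label{symbols}
\leg{D_j}{17}=1,\qquad\leg{D_j}{127}=\leg6{127}=-1,\qquad\leg{D_j}5=-1\ \text{ for }j\ge1.
\end{equation}
Modulo any prime $\ell\ne5$ dividing $D_j$ we have $2^{j+1}\Gamma\equiv T$. Hence $Q\equiv P+T$, and $u\equiv-u(P)$.

In case (a) this makes $-17\cdot127$ a square modulo every such $\ell$. It is a square modulo $5$ as well. But \eqref{symbols} and quadratic reciprocity give $\leg{-17\cdot127}{D_j}=-1$, a contradiction.

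In case (b) it makes $85$ a square modulo every such $\ell$. For $j\ge1$ this contradicts $\leg{85}{D_j}=-1$. For $j=0$ we use the prime $3319$. Since $X_1^2+X_1Z_1-Z_1^2=3319^2$, we have $4\Gamma\equiv O$ modulo this prime. So the points $P+2m\Gamma$ have at most two reductions, according to the parity of $m$. By Lemma \ref{generator}, one of these points is $P'=(207/254,\pm31733/254^2)$. As $P'\not\equiv P$ and $n$ is odd, $Q\equiv P'$. Hence
\[17\bigl(1+(u-1)^2\bigr)\equiv157\cdot(85/254)^2\pmod{3319}.\]
This is impossible, because $\leg{157}{3319}=\leg{22}{157}=-1$.
\end{proof}

\subsection{Descent and $3$-adic integration}

Let $C$ be the smooth projective curve $y^2=f(t)$ of genus $g\ge2$, where $f\in\Z[t]$ is monic and separable, and let $J$ be its Jacobian.

Let $q$ be a monic factor of $f$ over a number field $K$, of even degree if $\deg f$ is even. Put $T_q=[\frac12\dv q]\in J[2]$. Evaluating $q$ on rational divisors $D$ of degree zero that avoid the zeros and poles of $y$ gives a homomorphism $J(\Q)\to K^*/K^{*2}$, $D\mapsto q(D)$. We use two standard forms of descent \cite{schaefer1}, \cite[\S2]{schaefer2}.
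\begin{enumerate}
\item[(D1)] If $\deg f$ is odd, choose one root $\vartheta$ of each irreducible factor of $f$. The maps given by the polynomials $t-\vartheta$ over $\Q(\vartheta)$ have common kernel $2J(\Q)$.
\item[(D2)] Let $\psi:J\to J$ be an isogeny over $\Q$, and let $q_j$ be factors as above over fields $K_j$. Suppose that the conjugates of the points $T_{q_j}$, one for each embedding of each $K_j$, form an $\F_2$-basis of the kernel of the dual of $\psi$. Then the maps given by the $q_j$ have common kernel $\psi J(\Q)$.
\end{enumerate}
(In (D2), the Weil pairing and Shapiro's lemma identify $H^1(\Q,J[\psi])$ with $\prod_jK_j^*/K_j^{*2}$, and the $q_j$ give the connecting map.)

Over a completion $K_{\mathfrak p}$, the number $q(D)$ is a product of powers of norms of values $q(P)$, where $P\in C(F)$ and $F/K_{\mathfrak p}$ is finite. Thus $q(D)$ is a local square, or has even valuation, whenever all such values have that property in their fields $F$. In particular:
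\begin{enumerate}
\item[(D3)] If $q$ and $f/q$ are coprime modulo $\mathfrak p$, then $v_{\mathfrak p}(q(D))$ is even.
\end{enumerate}
Indeed, if $t(P)$ is integral, then one of the two factors is a unit and their product is a square. Otherwise $v(q(P))=v(t(P))\deg q$, and $v(t(P))$ is even when $\deg f$ is odd.

Next we recall Chabauty's method; see \cite[\S1]{lorenzini-tucker} or \cite[\S3]{stoll-uniform}. For $h\in\Z_3[t]$ of degree less than $g$, let $\omega_h=h\,dt/y$. The logarithm of $J$ defines integrals $\int_D\omega_h$ that are additive in $D\in J(\bar\Q_3)$ and linear in $h$. Let $\calA$ be the module of all $h$ for which the integral vanishes on $J(\Q)$. It is saturated, so its reduction $\bar\calA\subset\F_3[t]$ satisfies
\[\dim\bar\calA\ge g-\rank J(\Q).\]

Let $P\in C(\Q)$ reduce to a smooth point of $y^2=f(t)$ modulo $3$. Its \textit{disk} is the set of points in $C(\bar\Q_3)$ with the same reduction. A parameter on the disk is $s=t-t(P)$ if $y(P)$ is a unit, and $s=y-y(P)$ otherwise. For a point at infinity on a model of even degree we use $s=1/t$. Then $\omega_h=\sum_{m\ge0}c_ms^m\,ds$ with $c_m\in\Z_3$, and integrals within the disk are computed term by term. This does not require good reduction, since $Q\mapsto[Q-P]$ maps the disk to the formal group of the N\'eron model of $J$.

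\begin{lem}\label{disks}
With this notation, let $h\in\calA$.
\begin{enumerate}
\item If $P$ is affine and $h(t(P))$ is a unit, then $P$ is the only rational point in its disk.
\item If $c_0\equiv c_2\equiv0\not\equiv c_1\pmod3$, then the disk has at most two rational points.
\item Suppose that $R\in\Z_3[s]$ and $R\equiv s^n(1+3\varphi)\pmod9$, where $\varphi\in\Z_3[s,s^{-1}]$. Then $R$ has $n$ zeros $Q_1,\dots,Q_n$ in the disk, counted with multiplicity, and
\[\sum_{j=1}^n\int_P^{Q_j}\omega_h\equiv-3\res_P(\varphi\,\omega_h)\pmod9.\]
\end{enumerate}
\end{lem}
\begin{proof}
A rational point in the disk has $s=3x$, where $x\in\Z_3$ is a zero of
\[3c_0x+\tfrac92c_1x^2+9c_2x^3+\cdots.\]
The omitted coefficients are divisible by $27$, and in (1) the coefficient $c_0$ is a unit. So (1) and (2) follow from Strassmann's theorem.

In (3), Hensel's lemma gives $R=(1+3\varphi_+)\prod_j(s-s_j)$, where $\varphi_+\in\Z_3[s]$ and $\prod_j(1-s_j/s)=1+3\varphi_-$ with $\varphi_-\in s^{-1}\Z_3[s^{-1}]$. Thus $\varphi\equiv\varphi_-+\varphi_+\pmod3$, and
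\[\sum_{m\ge1}\sum_{j=1}^n\frac{s_j^m}{m}\,s^{-m}=-\log(1+3\varphi_-)\equiv-3\varphi_-\pmod9.\]
Multiply the coefficient of $s^{-m}$ by $c_{m-1}$ and sum over $m$.
\end{proof}

\subsection{The last three curves}

\begin{prop}\label{genus2}
If $d_0d_1$ is a square, then $z=4$.
\end{prop}
\begin{proof}
With $t=4/z$ we have $d_0\sim t^2+4$ and $d_1\sim t^3+4$. So we consider
\[C:\ y^2=(t^2+4)(t^3+4).\]
By (D1), the pair $(t+2i,t+\theta^2)$ embeds $J(\Q)/2J(\Q)$ in the square classes of $\Q(i)\times k$. At the roots of these two factors, their cofactors take the values $-16i(1+2i)$ and $3\theta^8\pi$. The two components have the same norm modulo squares. This norm is positive, and it has even valuation at $3$ by (D3) applied to $t^2+4$. It also has even valuation at $2$: over any $2$-adic field, $v(t^2+4)$ is even if $v(t)\ne v(2)$, and $v(t^3+4)$ is even if $v(t)=v(2)$. By (D3) and (C4), the image therefore lies in the group generated by
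\begin{equation}\label{gens}
(i,1),\qquad(1,\varepsilon),\qquad(1+2i,\pi).
\end{equation}

Embed both fields in $\Q_5$ with $i\equiv2$ and $\theta\equiv3$. Then $(t+2i)(t+\theta^2)\equiv(t-1)^2$, and the cofactor of this product is congruent to $1$ at $t=1$. So the product takes square values at all points of $C$ over $5$-adic fields. Hence $(i,1)$ is not in the image. The image thus has order at most $4$. Since $J(\Q)$ has a point of order two, $\rank J(\Q)\le1$.

Choose $h\in\calA$ with nonzero reduction, and let $P=(1,-5)$ and $s=t-1$. The two conjugate points with $t=1\pm\sqrt{-3}$ and $y=t^2$ lie in the disk of $P$, and their sum is a rational divisor. Lemma \ref{disks}(3) with $R=s^2+3$ gives $c_1\equiv0\pmod3$. Since $\deg h\le1$, it follows that $h(1)$ is a unit. So $P$ is the only rational point in its disk.

Now let $(t,y)$ be the point arising from $z$. Applying \eqref{gens} to $[(t,y)-(0,4)]$, and recalling that $d_1$ is not a square, we get $t^2+4\sim t^3+4\sim5$. The first of these square classes forces $t\equiv\pm1\pmod3$, and $t\equiv-1$ would give $v_3(t^3+4)=1$. So one of $(t,\pm y)$ lies in the disk of $P$, and $t=1$.
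\end{proof}

The other two curves have genus four, and we treat them together. They are
\[C_\alpha:\ y^2=q_0q_1\nu,\qquad q_0=t^2+1,\quad q_1=t^2+\alpha t-1,\]
where $\nu$ is the norm from $k$ to $\Q$ of $q_2=t^2+\beta t-1$, with the following data.
\[
\begin{array}{|c|c|c|c|c|}
\hline
\alpha&\beta&\nu&\beta^2+4&\beta-\alpha\\
\hline
2&2\theta&(t^2-1)^3+16t^3&4\pi&2\varepsilon\\
6&4+3\theta^2&(t^2+4t-1)^3+108t^3&\theta^4(1+2\theta)^2\pi&\theta^2\varepsilon\pi^2\\
\hline
\end{array}
\]
Each has the automorphism $\tau(t,y)=(-1/t,y/t^5)$, whose square is the hyperelliptic involution.

\begin{lem}\label{rank}
The Jacobians of $C_2$ and $C_6$ have rank at most $2$ over $\Q$.
\end{lem}
\begin{proof}
The action of $\tau$ makes $J(\Q)$ a $\Z[i]$-module. The isogenies $1-\tau$ and $1+\tau$ are dual and have the same kernel, of order $16$ since $(1+\tau)^2=2\tau$. The point $T_{q_1}$ and the three conjugates of $T_{q_2}$ are independent and fixed by $\tau$, so they form a basis of this kernel. The kernel contains the rational points $T_{q_0}$ and $T_{q_1}$, so
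\[\#\bigl(J(\Q)/(1-\tau)J(\Q)\bigr)\ge4\cdot2^{\rank J(\Q)/2}.\]
By (D2) it suffices to show that $(q_1(D),q_2(D))$ takes at most eight values modulo squares.

First we show that $\nu(D)$ has even valuation at $2$ and $3$. At $3$ this follows from (D3). Take a point over a $2$-adic field. If $t$ is not a unit, then $v(\nu)$ is clearly even. If $t$ is a unit and $v(t^2-1)\ne v(2)$, then $v(q_0)=v(q_1)$, so $v(\nu)$ is even by the equation of the curve. If $v(t^2-1)=v(2)$, then $v(t-1)=v(t+1)$, so $v(2)$ is even. In that case $v(\nu)$ is $3v(2)$ for $\alpha=2$ and $2v(2)$ for $\alpha=6$, hence again even.

By (C4), $q_2(D)$ then has even valuation above $2$ and $3$. The resultants of $q_2$ with $q_0$ and $q_1$ are $\beta^2+4$ and $-(\beta-\alpha)^2$. Its resultants with its conjugates are supported above $6$. So by (D3), odd valuation can occur only at $\pi$ or at $1+2\theta$, which is a prime of norm $17$.

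Now $q_2$ splits over $k(\sqrt\pi)$, so $q_2(D)$ is a norm from that field. The prime $1+2\theta$ is inert there, because $\pi$ reduces to the nonresidue $14$ modulo $17$. Thus $q_2(D)\in\langle-1,\varepsilon,\pi\rangle$. The unit $\varepsilon$ is not a norm, being a nonresidue modulo $\pi$. Hence $q_2(D)$ takes at most four values.

Similarly, $q_1(D)$ is a norm from $\Q(\sqrt{\alpha^2+4})$ and has even valuation at primes not dividing $\alpha^2+4$. Since $\pm2$ and $\pm5$ are not norms from $\Q(\sqrt{10})$, in both cases $q_1(D)\in\langle-1,\alpha^2+4\rangle$. Finally $q_0(D)>0$, so $q_1(D)$ has the sign of $\nu(D)$, which is determined by $q_2(D)$. This leaves at most eight pairs.
\end{proof}

\begin{prop}\label{genus4}
\begin{enumerate}
\item Every affine rational point of $C_2$ has $t\in\{0,\pm1,-3,1/3\}$.
\item Every affine rational point of $C_6$ has $t=0$.
\end{enumerate}
\end{prop}
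\begin{proof}
Using $\tau$, we need only consider points with $t\in\Z_3$. These have smooth reduction, since the only repeated factor of $q_0q_1\nu$ modulo $3$ is the irreducible polynomial $t^2+t-1$. By Lemma \ref{rank}, $\dim\bar\calA\ge2$. Moreover $\bar\calA$ is stable under $\tau$, which acts by $h(t)\mapsto t^3h(-1/t)$. If a disk contains two rational points, then by Lemma \ref{disks}(1) every $h\in\bar\calA$ vanishes at the corresponding residue $\bar t$. It follows that in this situation
\begin{equation}\label{twopoints}
\bar\calA=t\cdot\langle1,t\rangle\ \text{ if }\bar t=0,\qquad
\bar\calA=(t^2-1)\cdot\langle1,t\rangle\ \text{ if }\bar t=\pm1.
\end{equation}

(1) The points $(0,1)$ and $(-3,40)$ of $C_2$ share a disk, so $\bar\calA=\langle t,t^2\rangle$. By Lemma \ref{disks}(1), the points $(\pm1,\pm8)$ are alone in their disks. At $(0,\pm1)$ we can choose $h$ with $(c_0,c_1,c_2)\equiv(0,1,0)$. By Lemma \ref{disks}(2), the rational points in these two disks are $(0,\pm1)$ and $(-3,\pm40)$. This accounts for all the disks.

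(2) Suppose that $C_6$ has a rational point with $0\ne t\in\Z_3$. If $t\equiv0$, it shares a disk with one of $(0,\pm1)$. If $t\equiv\pm1$, then $y\equiv0$ and $y\ne0$, so it shares a disk with $(t,-y)$. Let $q=t^2+4t-1$, and let $\vartheta\in\F_9$ be a root of $q$. In either case \eqref{twopoints} shows that $h\mapsto h(\vartheta)$ maps $\bar\calA$ onto $\F_9$. We show that this is false.

Put $f_0=q_0q_1q$ and $U=t^3-t^2-t-1$, so that $U^2-f_0\equiv t^2\pmod3$. Since $\nu\equiv q^3\pmod9$, the polynomial $R=(U^3-q_0q_1y)(U^3+q_0q_1y)\in\Z[t]$ satisfies
\[R\equiv U^6-f_0^3\equiv t^6(1+3\varphi)\pmod9,\qquad\text{where }\varphi=U^2f_0/t^4.\]
Let $P_0=(0,1)$, and let $\infty_\pm$ be the points at infinity where $y/t^5=\pm1$. The function $U^3+q_0q_1y$ is a unit on the disk of $P_0$, and after division by $t^9$ it is a unit on the disk of $\infty_+$. Hence the effective rational divisor
\[\dv(U^3-q_0q_1y)+9(\infty_++\infty_-),\]
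of degree $18$, consists of the $6$ zeros of $R$ in the first disk and the $12$ zeros of $R/t^{18}$ in the second. By Lemma \ref{disks}(3), every $h\in\bar\calA$ satisfies
\begin{equation}\label{residues}
\res_{P_0}(\varphi\,\omega_h)+\res_{\infty_+}(\varphi\,\omega_h)=0\quad\text{in }\F_3.
\end{equation}

We now compute in characteristic $3$. At both points $t/U$ vanishes, and
\[y=qU\sqrt{1-t^2/U^2}=qU\bigl(1+t^2/U^2+O(t^4/U^4)\bigr).\]
Using $f_0=y^2/q^2$, we obtain
\[\varphi\,\omega_h=\frac{U(U^2+t^2)\,h\,dt}{t^4q}+O(1)\,\frac{h\,dt}{qU}.\]
The last term is regular at both points because $\deg h\le3$. The first term is a differential on the projective line whose only possible poles outside $\{0,\infty\}$ are the roots of $q$. At those roots $U^2=t^2\ne0$. By the residue theorem, \eqref{residues} becomes
\[\operatorname{Tr}_{\F_9/\F_3}\bigl(\gamma\,h(\vartheta)\bigr)=0,\qquad\text{where }\gamma=\frac{2U(\vartheta)}{\vartheta^2q'(\vartheta)}\ne0.\]
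So $h\mapsto h(\vartheta)$ does not map $\bar\calA$ onto $\F_9$.
\end{proof}

\appendix
\section{The four groups}\label{appendix}

The groups $\calW,\calG,\calH,\calI$ of the introduction have orders $384$, $192$, $128$, and $64$. The first two are transitive. The other two are
\[\calH=\Z/4\Z\times(\Z/4\Z\wr S_2),\qquad\calI=2\Z/4\Z\times(\Z/4\Z\wr S_2),\]
with orbit lengths $\{4,8\}$ and $\{2,2,8\}$. In \cite[Appendix A]{krumm}, groups of these four orders are specified by generators in $S_{12}$. Take $(5,6,7,8)$, $(1,2,3,4)$, $(9,10,11,12)$ as our first, second, and third cycles. Each generator listed there then lies in our group of the same name, so the two definitions agree.

\end{document}
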